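\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flow}{\mathbb{R}_{\geq 0}}
\newcommand{\hE}{\hat E}
\DeclareMathOperator{\ex}{ex}

\title{An Elementary Construction of\\ Multi-Source Multi-Sink Nash Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Nash flow over time, every user of a network with queues travels along a
quickest route. Sering and Skutella proved that such equilibria exist for several
sources and several sinks with prescribed demands, and that they can be assembled
from static flows known as thin flows with resetting. We give a short and
self-contained proof of this result. Thin flows are found by maximizing a sum of
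node labels over a compact set and passing to a limit, without a fixed-point
theorem, complementarity theory, or market equilibria. The argument treats all
sources and sinks at once, and a single identity verifies the queuing dynamics.
The super sink theorem of Sering and Skutella follows in full generality.
\end{abstract}

\section{Introduction}
Congestion in a road network builds up and dissolves over time, and it results
from the choices of drivers who care only about their own arrival. A basic
question about any model of this process is whether equilibria exist and how they
can be constructed. We revisit this question for networks with several entry
points and several destinations.

\subparagraph{Flows over time and their equilibria.}
Network flows with transit times go back to Ford and Fulkerson~\cite{FF}. In the
deterministic queuing model, flow in excess of an arc's capacity has to wait in
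line. For one source and one sink, Koch and Skutella~\cite{KS} found that the
derivatives of an equilibrium are special static flows, the \emph{thin flows with
resetting}, and proposed to build equilibria from them phase by phase. Cominetti,
Correa, and Larr\'e~\cite{CCL} proved that the required thin flows exist.

Sering and Skutella~\cite{SS} extended this theory to several terminals. In their
model, particles choose the source at which they enter, and each sink is the
destination of a fixed share of every particle. They construct an equilibrium for
several sources and one sink from thin flows \cite[Theorems~5, 7, and~8]{SS}. They
then attach a suitable super sink and show that every equilibrium of the enlarged
network restricts to an equilibrium with the prescribed
demands~\cite[Theorem~13]{SS}.

\subparagraph{Existence of thin flows.}
The central step in these constructions is the existence of thin flows. In
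\cite{CCL} and~\cite{SS} it rests on Kakutani's fixed-point theorem.
Kaiser~\cite{Kaiser} approaches thin flows through a linear complementarity
problem. Very recently, Cominetti et al.~\cite{markets} gave a short reduction of
the single-source single-sink problem to linear exchange markets. Existence then
follows from the existence of market equilibria, and known market algorithms
compute thin flows in strongly polynomial time.

\subparagraph{Our contribution.}
We prove the results of~\cite{SS} just described from compactness and standard
facts about Lipschitz functions; see Theorems~\ref{thm:main}
and~\ref{thm:supersink}. The proof is simpler in three respects.

First, thin flows come from a monotonicity argument. We approximate the flow on
an arc by a continuous function of the labels at its two ends, such that raising
one label never increases the excess of another node. Labels that are as large as
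possible, subject to no excess being above the demand, then meet all demands
exactly. Second, this argument is indifferent to the number of terminals, so the
existence proof needs no super sink. Third, we do not track queues and outflows
through the phases. The phases only extend a curve in a finite-dimensional space,
and the flow over time is read off once, at the end, by
identity~\eqref{eq:key}.

Several ingredients are borrowed. The extension by phases is that
of~\cite{KS,CCL,SS}. Regarding an equilibrium as a curve of labels is the
viewpoint of Olver, Sering, and Vargas Koch~\cite{OSV}, who also note that maximal
labels satisfy the normalization condition. Lemmas~\ref{lem:realize}
and~\ref{lem:converse} are versions of the characterization of equilibria
in~\cite{CCL,SS}, and the use of path decompositions in Lemma~\ref{lem:decomp}
follows~\cite{SS}; we prove all three in full. The form~(T1) of the thin flow
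conditions and the encoding of an inflow rate by a resetting arc also appear
in~\cite{markets}. Finally, taking a largest subsolution is Perron's classical
method, and the monotonicity behind it is familiar from nonlinear
networks~\cite{Rheinboldt} and, as gross substitutability, from economics. To our
knowledge it has not been used in this way to construct thin flows.

\subparagraph{Outline.}
Section~\ref{sec:dynamics} fixes the model. Section~\ref{sec:nash} constructs thin
flows and Nash flows over time. Section~\ref{sec:demands} shows that these flows
meet the demands and derives the super sink theorem. The three lemmas that
translate between curves and flows over time are proved in
Appendix~\ref{app:proofs}.

\section{Flow Dynamics}\label{sec:dynamics}
We use the model of~\cite{SS}. Let $G=(V,E)$ be a finite directed graph with
transit times $\tau_e\ge0$ and capacities $\nu_e>0$. Its terminals are distinct
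nodes: sources $S^+=\{s_1,\dots,s_n\}$ with inflow rates $r_i>0$, and sinks
$t_1,\dots,t_m$ with demands $d_j>0$ that sum to~$1$. Each node lies on a walk from
a source to a sink, and each directed cycle has positive transit time. We write
$\delta_v$ for the $\tau$-distance from $S^+$ to~$v$.

\subparagraph{Flows over time.}
Each arc $e$ has a bounded measurable inflow rate $f_e^+\ge0$, which is zero at
negative times. Its queue $z_e$ and outflow rate $f_e^-$ are given by the
nonnegative Lipschitz solution with $z_e(0)=0$ of
\begin{equation}\label{eq:queue}
z_e'(\theta)=f_e^+(\theta-\tau_e)-f_e^-(\theta),\qquad
f_e^-(\theta)=\begin{cases}\nu_e&\text{if }z_e(\theta)>0,\\
\min\{f_e^+(\theta-\tau_e),\nu_e\}&\text{if }z_e(\theta)=0,\end{cases}
\end{equation}
for almost all $\theta\ge 0$. The solution is unique, because wherever one
solution exceeds another, its derivative is not larger. Let
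$F_e^\pm(\theta):=\int_0^\theta f_e^\pm$, and denote the net inflow at a node by
\[b_v:=\sum_{e=uv\in E}f_e^--\sum_{e=vw\in E}f_e^+.\]
The family $(f_e^+)$ is a \emph{flow over time} if, at almost all times
$\theta\ge0$, we have $b_{s_i}=-r_i$ for all $i$ and $b_v=0$ for all
non-terminals~$v$.

Particles are the numbers $\phi\in\Flow$. An \emph{inflow distribution} consists
of measurable functions $f_i\colon\Flow\to[0,1]$ with $\sum_{i=1}^n f_i=1$ almost
everywhere, such that each $F_i(\phi):=\int_0^\phi f_i$ is unbounded.

\subparagraph{Earliest arrival times.}
Particle $\phi$ can enter at $s_i$ at time $T_i(\phi):=F_i(\phi)/r_i$. Flow that
enters arc $e$ at time $\theta$ leaves it at time
$T_e(\theta):=\theta+\tau_e+z_e(\theta+\tau_e)/\nu_e$, which is nondecreasing in
$\theta$ because $z_e'\ge-\nu_e$. The \emph{earliest arrival time} $\ell_v(\phi)$
is the minimum of $T_{e_k}\circ\dots\circ T_{e_1}\circ T_i(\phi)$ over all $i$ and
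all $s_i$-$v$-paths $(e_1,\dots,e_k)$. It is Lipschitz and nondecreasing in $\phi$.
Every arc $e=uv$ satisfies $\ell_v(\phi)\le T_e(\ell_u(\phi))$, and $e$ is
\emph{active} for $\phi$ if equality holds. Each node outside $S^+$ has an active
incoming arc. The closed set of particles for which $e$ is active is denoted
by~$\Phi_e$.

\subparagraph{Two facts from calculus.}
We use the following standard facts about Lipschitz functions of one variable. The
second is the substitution rule.
\begin{itemize}
\item[(C1)] If $h$ is Lipschitz, then $h'=0$ almost everywhere on $\{h=0\}$.
\item[(C2)] Let $h$ be Lipschitz and nondecreasing. If $F$ is Lipschitz and $F'=f$
almost everywhere, then $(F\circ h)'=f(h)\,h'$ almost everywhere. A statement
holds for almost all $\theta$ in the range of $h$ if and only if it holds at
$\theta=h(\phi)$ for almost all $\phi$ with $h'(\phi)>0$.
\end{itemize}

\section{Multi-Source Nash Flows over Time}\label{sec:nash}
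The two equilibrium conditions do not mention the sinks, so we allow any number of
them from the start.

\begin{definition}[Nash flow over time~\cite{SS}]
A flow over time together with an inflow distribution is a \emph{Nash flow over
time} if
\begin{itemize}
\item[(N1)] $\ell_{s_i}=T_i$ for all $i$, and
\item[(N2)] $f_e^+(\theta)>0$ implies $\theta\in\ell_u(\Phi_e)$, for all $e=uv\in E$
and almost all $\theta$.
\end{itemize}
\end{definition}

\subparagraph{Thin flows with resetting.}
To treat sources like all other nodes, we introduce a root $o\notin V$ and
\emph{root arcs} $a_i=os_i$ with $\nu_{a_i}:=r_i$ and $\tau_{a_i}:=0$. Let
$\hE:=E\cup\{a_1,\dots,a_n\}$ and $\sigma:=\min_{e\in\hE}\nu_e$. Put $d(t_j):=d_j$,
and $d(v):=0$ for all other nodes. For $y\in\R^{\hE}_{\ge0}$, the \emph{excess}
$\ex_v(y)$ is the sum of $y$ over the arcs entering $v$ minus its sum over the arcs
leaving~$v$. We call $y$ a \emph{$d$-flow} if $\ex_v(y)=d(v)$ for all $v\in V$.

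A \emph{configuration} is a pair $(A,A^*)$ with $A^*\subseteq A\subseteq\hE$ such
that $A$ is acyclic, every $v\in V$ has an incoming arc in $A$, and $A^*$ contains
the root arcs. In particular, every node can be reached from $o$ in~$A$. The arcs
of $A^*$ are called \emph{resetting}.

\begin{definition}[Thin flow with resetting]
A \emph{thin flow} for $(A,A^*)$ is a $d$-flow $y$ that vanishes outside $A$,
together with labels $\lambda\in\R^V_{\ge0}$ and $\lambda_o:=0$, such that:
\begin{itemize}
\item[(T1)] Every $e=uv\in A$ satisfies $y_e\le\nu_e\lambda_v$. Equality holds if
$e\in A^*$ or $\lambda_v>\lambda_u$, and $y_e=0$ if $e\notin A^*$ and
$\lambda_v<\lambda_u$.
\item[(T2)] Every $v\in V$ has an incoming arc $e=uv\in A$ with $e\in A^*$ or
$\lambda_v\ge\lambda_u$.
\end{itemize}
\end{definition}

For one sink this is \cite[Definition~3]{SS}. Indeed, let $\rho_e:=y_e/\nu_e$ on
$A^*$ and $\rho_e:=\max\{\lambda_u,y_e/\nu_e\}$ on $A\setminus A^*$. Then (T1) says
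that $\lambda_v\le\rho_e$, with equality if $y_e>0$, and (T2) adds that equality
holds for at least one arc entering~$v$.

\begin{lemma}\label{lem:bounds}
Let $(A,A^*)$ be a configuration.
\begin{itemize}
\item[(i)] If $y\ge0$ vanishes outside $A$ and $\ex_v(y)\le d(v)$ for all $v\in V$,
then $y_e\le1$ for all~$e$.
\item[(ii)] In a thin flow, each $v\in V$ satisfies $\lambda_v\le1/\nu_e$ for some
arc $e$ on an $o$-$v$-path. In particular, $\lambda_v\le1/\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $e\in A$, let $W$ be the set of nodes reachable in $A$ from the head
of~$e$. Then $e$ enters $W$ and no arc of $A$ leaves it, so
$y_e\le\sum_{w\in W}\ex_w(y)\le1$.
(ii) The arc $e=uv$ from (T2) satisfies $\lambda_v=y_e/\nu_e\le1/\nu_e$, or else
$u\ne o$ and $\lambda_v=\lambda_u$. Use induction in a topological order of~$A$.
\end{proof}

The following theorem is the heart of the construction. By (T1), the labels
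determine $y_e$ except for a jump from $0$ to $\nu_e\lambda_v$ at
$\lambda_v=\lambda_u$. We replace the jump by a steep ramp and then raise the
labels as far as possible.

\begin{theorem}\label{thm:thin}
Every configuration has a thin flow.
\end{theorem}
\begin{proof}
For an integer $k\ge1$, labels $\lambda\in\R^V_{\ge0}$, and $e=uv\in\hE$ define
\[y^k_e(\lambda):=\begin{cases}
\nu_e\lambda_v&\text{if }e\in A^*,\\
\nu_e\min\bigl\{\lambda_v,\;k\max\{\lambda_v-\lambda_u,0\}\bigr\}
 &\text{if }e\in A\setminus A^*,\\
0&\text{if }e\notin A.\end{cases}\]
This function is continuous, nondecreasing in $\lambda_v$, and nonincreasing in
$\lambda_u$. Hence raising the label of one node does not increase the excess of
any other node. The set
\[P_k:=\bigl\{\lambda\in\R^V_{\ge0}\;:\;\ex_v(y^k(\lambda))\le d(v)
\text{ for all }v\in V\bigr\}\]
is closed and contains~$0$. For $\lambda\in P_k$ and $e=uv\in A$,
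Lemma~\ref{lem:bounds}(i) gives
$\nu_e(\lambda_v-\lambda_u)\le y^k_e(\lambda)\le1$. Following a path from $o$, we
see that all labels in $P_k$ are at most $\sum_{e\in A}1/\nu_e$.

Let $\lambda^k$ maximize $\sum_v\lambda_v$ over $P_k$. Raising a single label
$\lambda^k_v$, however slightly, must then violate the constraint at $v$ itself.
Therefore this constraint is tight, and $y^k(\lambda^k)$ is a $d$-flow. Moreover,
(T2) holds at~$v$. Otherwise all arcs entering $v$ would still be empty after a
small raise, and the excess of $v$ would be at most~$0$.

Along a subsequence, the bounded pairs $(y^k(\lambda^k),\lambda^k)$ converge to some
$(y,\lambda)$. Being a $d$-flow on $A$, condition (T2), and the inequalities
$y_e\le\nu_e\lambda_v$ with equality on $A^*$ all pass to the limit. Finally, let
$e=uv\in A\setminus A^*$. If $\lambda_v>\lambda_u$, then
$k(\lambda^k_v-\lambda^k_u)\to\infty$ and so $y_e=\nu_e\lambda_v$. If
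$\lambda_v<\lambda_u$, then eventually $y^k_e(\lambda^k)=0$ and so $y_e=0$.
\end{proof}

\subparagraph{Constructing Nash flows.}
We now integrate thin flows, without referring to queues. Given any functions
$\ell_v\ge0$ for $v\in V$, put $\ell_o:=-1$ and define the \emph{gap} of
$e=uv\in\hE$ by $q_e:=\ell_v-\ell_u-\tau_e$. Let
\[A_\phi:=\{e\in\hE: q_e(\phi)\ge0\}\qquad\text{and}\qquad
A^*_\phi:=\{e\in\hE:q_e(\phi)>0\}.\]
Root arcs have positive gaps, and the gaps along a directed cycle have a negative
sum. Thus $(A_\phi,A^*_\phi)$ is a configuration if and only if every $v\in V$ has
an incoming arc with $q_e(\phi)\ge0$. This is a closed condition on $\ell(\phi)$.

\begin{definition}[Trajectory]
Let $I=[0,\beta]$ or $I=\Flow$. A \emph{trajectory} on $I$ is a pair of Lipschitz
maps $x\colon I\to\R_{\ge0}^{\hE}$ and $\ell\colon I\to\R_{\ge0}^V$ with $x(0)=0$ and
$\ell(0)=\delta$, such that $(A_\phi,A^*_\phi)$ is a configuration for all
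$\phi\in I$ and $(x'(\phi),\ell'(\phi))$ is a thin flow for it for almost
all~$\phi\in I$.
\end{definition}

In particular, almost everywhere on a trajectory, each $e=uv\in\hE$ satisfies
\begin{equation}\label{eq:rule}
0\le x_e'\le\nu_e\ell_v',\qquad x_e'=\nu_e\ell'_v\ \text{ if }q_e>0,\qquad
x'_e=0\ \text{ if }q_e<0.
\end{equation}

Given a trajectory on $[0,\phi]$, take any thin flow $(y,\lambda)$ for
$(A_\phi,A^*_\phi)$ and set
\[x(\phi+\xi):=x(\phi)+\xi y,\qquad \ell(\phi+\xi):=\ell(\phi)+\xi\lambda
\qquad\text{for }0\le\xi\le\alpha.\]
Here $\alpha>0$ is any number such that no gap that is nonzero at $\phi$ vanishes
on $[\phi,\phi+\alpha)$. This is an \emph{$\alpha$-extension}, and
$[\phi,\phi+\alpha)$ is its \emph{phase}. By Theorem~\ref{thm:thin}, an
$\alpha$-extension is always possible.

\begin{theorem}\label{thm:extension}
Every $\alpha$-extension of a trajectory is a trajectory. Repeated
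$\alpha$-extensions, with limits taken where phases accumulate, produce a
trajectory on $\Flow$ in countably many phases.
\end{theorem}
\begin{proof}
For $0<\xi<\alpha$ consider $q_e(\phi+\xi)=q_e(\phi)+\xi(\lambda_v-\lambda_u)$. It is
positive on $A^*_\phi$, negative outside $A_\phi$, and has the sign of
$\lambda_v-\lambda_u$ on $A_\phi\setminus A^*_\phi$. By (T1), we therefore have
$y_e=\nu_e\lambda_v$ where it is positive, $y_e=0$ where it is negative, and
$\lambda_v=\lambda_u$ where it is zero. It is nonnegative on the arcs provided
by~(T2). Hence $(A_{\phi+\xi},A^*_{\phi+\xi})$ is a configuration, and $(y,\lambda)$
is a thin flow for it. By closedness, we also have a configuration at
$\phi+\alpha$.

The point $(0,\delta)$ is a trajectory on $[0,0]$, since arcs on shortest paths from
$S^+$ have gap zero. Extend it by transfinite recursion. All slopes are at most
$\max\{1,1/\sigma\}$ by Lemma~\ref{lem:bounds}. So if the phases before a limit step
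fill a bounded interval $[0,\beta)$, then $(x,\ell)$ extends continuously to
$\beta$, and by closedness it is a trajectory on $[0,\beta]$. The phases are
disjoint and each contains a rational number. Thus the recursion stops at a
countable ordinal, and it only stops when the phases cover~$\Flow$.
\end{proof}

It remains to turn a trajectory into a flow over time.

\begin{lemma}\label{lem:realize}
Let $(x,\ell)$ be a trajectory on $\Flow$. The equations $F_e^+\circ\ell_u=x_e$ for
$e=uv\in E$ and $F_i=x_{a_i}$ for $i=1,\dots,n$ determine, up to null sets, a Nash
flow over time. Its earliest arrival times are the functions $\ell_v$, and its
queues satisfy
\begin{equation}\label{eq:key}
z_e(\ell_u(\phi)+\tau_e)=\nu_e\max\{q_e(\phi),0\}.
\end{equation}
\end{lemma}

We call it the flow \emph{induced} by the trajectory. The reason for
\eqref{eq:key} is that, between the times $\ell_u(\phi)+\tau_e$ and $\ell_v(\phi)$,
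arc $e$ discharges at full capacity if $q_e(\phi)>0$ and not at all if
$q_e(\phi)<0$. [Proof in~\ref{app:realize}.]

The converse is not needed for existence. We use it only for the super sink
theorem.

\begin{lemma}\label{lem:converse}
In a network with one sink, every Nash flow over time is induced by a trajectory.
\end{lemma}

In particular, the derivatives of such a flow are thin flows almost everywhere,
which is \cite[Theorem~4]{SS}. [Proof in~\ref{app:converse}.]

\section{Multiple Sinks with Demands}\label{sec:demands}
Meeting the demands means that the flow splits into $m$ sub-flows, the $j$-th of
which carries a share $d_j$ of every particle to~$t_j$.

\subparagraph{Sub-flows.}
Sub-flows keep their proportions while they traverse an arc. Thus, for inflow
rates $0\le g_e^{j+}\le f_e^+$, the outflow rates are defined by
\begin{equation}\label{eq:subflow}
g_e^{j-}(\vartheta):=\begin{cases}
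f_e^-(\vartheta)\,g_e^{j+}(\theta)/f_e^+(\theta)
 &\text{if }T_e^{-1}(\vartheta)=\{\theta\}\text{ and }f_e^+(\theta)>0,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Let $b^j_v$ be the net inflow at $v$ formed with $g^{j\pm}_e$ in place of
$f_e^\pm$. The next definition spells out \cite[Definitions~9 and~10]{SS}.

\begin{definition}[Nash flow over time with demands]
A Nash flow over time \emph{has demands $d_1,\dots,d_m$} if there are measurable
functions $g_e^{j+}\ge0$ and $0\le g_i^j\le f_i$ such that, almost everywhere and for
all $e$, $i$, and $j$,
\begin{itemize}
\item[(D1)] $\sum_jg_e^{j+}=f_e^+$ and $\sum_ig_i^j=d_j$,
\item[(D2)] $b^j_v\le b_v$ for $v\notin S^+$, and $b_v^j=0$ for
$v\notin S^+\cup\{t_j\}$,
\item[(D3)] $-b^j_{s_i}(T_i(\phi))\,T_i'(\phi)=g_i^j(\phi)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:decomp}
The flow induced by a trajectory has demands $d_1,\dots,d_m$.
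\end{lemma}

The sub-flows are obtained by decomposing the $d$-flow $x'(\phi)$ into paths and
grouping these by their sinks. [Proof in~\ref{app:decomp}.] Combining
Theorem~\ref{thm:extension} with Lemmas~\ref{lem:realize} and~\ref{lem:decomp}
gives the main result.

\begin{theorem}\label{thm:main}
For any number of sources and sinks, there exists a Nash flow over time with
demands $d_1,\dots,d_m$. It can be constructed by $\alpha$-extensions, using an
arbitrary thin flow with resetting in each phase.
\end{theorem}

\subparagraph{The super sink.}
Finally, we recover the reduction of~\cite{SS} to a single sink. Let
$\delta_{\max}:=\max_j\delta_{t_j}$. The network $\bar G$ arises from $G$ by adding a
node $t$, which becomes the only sink, and arcs $e_j=t_jt$ with
\[\tau_{e_j}:=\delta_{\max}-\delta_{t_j}\qquad\text{and}\qquad
\nu_{e_j}:=d_j\sigma/2.\]
Here $\sigma$ is still the smallest capacity or inflow rate of~$G$. By
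Theorem~\ref{thm:main}, $\bar G$ has a Nash flow over time.

\begin{theorem}\label{thm:supersink}
The restriction to $E$ of any Nash flow over time in $\bar G$, with the same inflow
distribution, is a Nash flow over time with demands $d_1,\dots,d_m$ in~$G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:converse}, the flow is induced by a trajectory $(x,\ell)$
of~$\bar G$. No path to $t_j$ uses a new arc, so Lemma~\ref{lem:bounds}(ii) gives
$\ell'_{t_j}\le1/\sigma$ almost everywhere. On the other hand, \eqref{eq:rule}
gives $1=\sum_jx'_{e_j}\le\sigma\ell'_t/2$. Hence $q'_{e_j}\ge1/\sigma$. Since
$q_{e_j}(0)=0$, all new arcs have positive gaps for $\phi>0$. By \eqref{eq:rule}
again, the values $x'_{e_j}=d_j\sigma\ell_t'/2$ are proportional to the demands.
They sum to $1$, so $x'_{e_j}=d_j$.

Deleting $t$ and the new arcs therefore leaves a trajectory of $G$ for the demands
$d_1,\dots,d_m$. It induces the restricted flow, and Lemmas~\ref{lem:realize}
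and~\ref{lem:decomp} apply.
\end{proof}

\section{Conclusion and Outlook}
Multi-terminal Nash flows over time exist for an elementary reason: raising the
label of a node can only lower the excess of the other nodes. Our proof, like that
of~\cite{SS}, gives no bound on the running time. For the efficient computation of
a single thin flow we refer to~\cite{markets}, where it is also reported that the
number of phases can be infinite. The argument relies on all particles sharing one
family of labels. It would be interesting to know whether some form of the
monotonicity survives when each commodity has its own origin and destination.

\appendix
\section{Proofs}\label{app:proofs}
Relations between derivatives or flow rates are meant to hold almost everywhere.

\subsection{Proof of Lemma~\ref{lem:realize}}\label{app:realize}
\begin{proof}
\emph{The rates.} Let $C:=\sum_{e\in\hE}\nu_e$. By \eqref{eq:rule}, the $d$-flow
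$x'$ sends at most $C\ell'_u$ into a node~$u$. Hence $x'_e\le C\ell'_u$ for
$e=uv\in E$, and $d_j\le C\ell'_{t_j}$. In particular, the labels of the sinks are
unbounded. If an arc $e=uv\in E$ had $\ell_v$ unbounded and $\ell_u$ bounded, then
from some particle on we would have $q_e>0$ and
$\nu_e\ell_v'=x'_e\le C\ell'_u$, which is impossible. As every node reaches a sink,
each $\ell_v$ maps $\Flow$ onto $[\delta_v,\infty)$.

Let $e=uv\in E$. Since $0\le x_e'\le C\ell'_u$ and $x'_e\le\nu_e\ell'_v$, there are
unique nondecreasing Lipschitz functions $F_e^+$ and $F_e^-$ on $\R$, zero up to
time $\delta_u$ and $\delta_v$ respectively, with
$F^+_e\circ\ell_u=x_e=F_e^-\circ\ell_v$. Their derivatives satisfy $f_e^+\le C$,
$f_e^-\le\nu_e$, and, by (C2),
\begin{equation}\label{eq:chain}
f_e^+(\ell_u)\,\ell_u'=x_e'=f_e^-(\ell_v)\,\ell'_v.
\end{equation}

\emph{The queues.} Define $z_e(\theta):=F_e^+(\theta-\tau_e)-F_e^-(\theta)$. We show
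that $z_e$ and $f_e^-$ solve~\eqref{eq:queue}. Fix $\phi$ and let
$\theta:=\ell_u(\phi)+\tau_e$, so that
\[z_e(\theta)=F_e^-(\ell_v(\phi))-F_e^-(\theta)\qquad\text{and}\qquad
q_e(\phi)=\ell_v(\phi)-\theta.\]
Because $\theta\ge\delta_u+\tau_e\ge\delta_v$, every time strictly between $\theta$
and $\ell_v(\phi)$ has the form $\ell_v(\psi)$. If $q_e(\phi)>0$, then $\psi<\phi$
and so $q_e(\psi)\ge\ell_v(\psi)-\theta>0$. If $q_e(\phi)<0$, then $\psi>\phi$ and so
$q_e(\psi)\le\ell_v(\psi)-\theta<0$. By \eqref{eq:rule}, \eqref{eq:chain}, and (C2),
the slope of $F_e^-$ between $\theta$ and $\ell_v(\phi)$ is $\nu_e$ in the first
case and $0$ in the second. This proves~\eqref{eq:key}.

As $q_e(0)\le0$, identity \eqref{eq:key} gives $F_e^-(\delta_u+\tau_e)=0$, so $z_e$
vanishes up to time $\delta_u+\tau_e$. All later times are covered
by~\eqref{eq:key}. Thus $z_e\ge0$, and whenever $z_e(\theta)>0$, we have just seen
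that $F_e^-$ has right derivative $\nu_e$ at~$\theta$. On $\{z_e=0\}$, fact (C1)
gives $f_e^+(\theta-\tau_e)=f_e^-(\theta)\le\nu_e$. Hence \eqref{eq:queue} holds.

\emph{Conservation.} Root arcs have positive gaps, so
$F_i=x_{a_i}=r_i\ell_{s_i}$, which is unbounded. The functions $f_i:=x'_{a_i}$ sum
to $1$ because $x'$ is a $d$-flow. So they form an inflow distribution, and
$T_i=\ell_{s_i}$. Summing \eqref{eq:chain} over the arcs at a node gives
\begin{equation}\label{eq:balance}
b_v(\ell_v)\,\ell'_v=d(v)\quad\text{for }v\notin S^+,\qquad
b_{s_i}(\ell_{s_i})\,\ell'_{s_i}=-r_i\ell'_{s_i}.
\end{equation}
Also, $b_v=0$ before time $\delta_v$, and $\delta_{s_i}=0$. By (C2) we have a flow
over time.

\emph{The Nash conditions.} By \eqref{eq:key},
$T_e\circ\ell_u=\max\{\ell_u+\tau_e,\ell_v\}$. This is at least $\ell_v$, with
equality exactly where $q_e\ge0$. As the $T_e$ are nondecreasing and
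$T_i=\ell_{s_i}$, no path brings particle $\phi$ to $v$ before time $\ell_v(\phi)$,
and a path in $A_\phi$ attains this time. So the $\ell_v$ are the earliest arrival
times, (N1) holds, and $\Phi_e=\{q_e\ge0\}$. Finally, \eqref{eq:rule} and
\eqref{eq:chain} show that $f_e^+(\ell_u)\,\ell'_u=0$ outside $\Phi_e$, which gives
(N2) by~(C2).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:converse}}\label{app:converse}
\begin{proof}
Let $\ell$ be the earliest arrival times, and put $x_e:=F_e^+\circ\ell_u$ for
$e=uv\in E$ and $x_{a_i}:=F_i$. These functions are Lipschitz and nondecreasing. We
show that they form a trajectory. By (N2), no flow enters $e$ before time
$\ell_u(0)$. Hence $x(0)=0$ and $T_e(\ell_u(0))=\ell_u(0)+\tau_e$, which gives
$\ell(0)=\delta$. Active arcs have nonnegative gaps, so each $(A_\phi,A^*_\phi)$ is
a configuration.

By \eqref{eq:queue}, a queue present at time $\theta+\tau_e$ cannot vanish before
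time $T_e(\theta)$. Therefore $f_e^-=\nu_e$ on $(\theta+\tau_e,T_e(\theta))$, and
\[F_e^-(T_e(\theta))=F_e^-(\theta+\tau_e)+z_e(\theta+\tau_e)=F_e^+(\theta).\]
Since $\ell_v\le T_e\circ\ell_u$, it follows that
$F_e^-(\ell_v(\phi))\le x_e(\phi)$, with equality for $\phi\in\Phi_e$. In fact
equality always holds. If $x_e(\phi)>0$, then by (N2) there is a last particle
$\psi\le\phi$ in $\Phi_e$, and no flow enters $e$ between $\ell_u(\psi)$ and
$\ell_u(\phi)$. Thus
$x_e(\phi)=x_e(\psi)=F_e^-(\ell_v(\psi))\le F_e^-(\ell_v(\phi))$.

So $x_e=F_e^-\circ\ell_v$. Integrating $b_v$ up to time $\ell_v(\phi)$ and using
(N1), we get $\ex_v(x(\phi))=0$ at every $v\in V$ except the sink. The excess of the
sink is then $\sum_iF_i(\phi)=\phi$. Hence $x'$ is a $d$-flow.

Next we check \eqref{eq:rule}. For root arcs it follows from (N1). For $e=uv\in E$,
the bound $f_e^-\le\nu_e$ gives $x'_e\le\nu_e\ell'_v$. If $q_e(\phi)>0$, then
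$\ell_u(\phi)+\tau_e<\ell_v(\phi)\le T_e(\ell_u(\phi))$. So $F_e^-$ has slope $\nu_e$
just to the left of $\ell_v(\phi)$, and $x_e'=\nu_e\ell_v'$. If $q_e(\phi)<0$, then
$\ell_v(\phi)<T_e(\ell_u(\phi))$, and $F_e^-$ equals $x_e(\phi)$ at both times. So
$F_e^-$ is constant just to the right of $\ell_v(\phi)$, and $x'_e=0$.

Finally, (C1) gives $\ell'_u=\ell'_v$ where $q_e=0$. Hence (T1) reduces to
\eqref{eq:rule}, and every arc of $A_\phi$ qualifies for~(T2).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}
\begin{proof}
For almost all $\phi$, the vector $x'(\phi)$ is a $d$-flow with acyclic support. Go
through all paths from $o$ to a sink in a fixed order. For each, subtract the
largest possible common amount from the flow on the path and from the demand of its
last node. Nothing is left at the end, since a remaining demand could be traced
back to $o$ along arcs with remaining flow, and an acyclic circulation is zero.
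Grouping the paths by their last nodes gives $x'=y^1+\dots+y^m$, where $y^j(\phi)$
is an $o$-$t_j$-flow of value~$d_j$. It depends continuously on $x'(\phi)$, and
hence measurably on~$\phi$.

Put $g_i^j:=y^j_{a_i}$. For $e=uv\in E$ we have $0\le y^j_e\le x'_e$. So we can
define $g_e^{j+}$ from $\int_0^\phi y^j_e$ exactly as $f_e^+$ was defined from
$x_e(\phi)$ in~\ref{app:realize}. Then (D1) holds, and
$g_e^{j+}(\ell_u)\,\ell'_u=y_e^j$.

We claim that also $g_e^{j-}(\ell_v)\,\ell'_v=y^j_e$. Where $x'_e=0$, both sides
vanish by \eqref{eq:subflow} and \eqref{eq:chain}. Where $x_e'(\phi)>0$, arc $e$ is
active, $\ell'_v(\phi)>0$, and the time $\theta:=\ell_u(\phi)$ satisfies
$f_e^+(\theta)>0$ and $T_e(\theta)=\ell_v(\phi)$. The monotone function $T_e$ takes
only countably many values more than once, and by (C2) we may assume that
$\ell_v(\phi)$ is not one of them. Now \eqref{eq:subflow} and \eqref{eq:chain} give
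$g_e^{j-}(\ell_v)\,\ell'_v=x_e'\,g_e^{j+}(\theta)/f_e^+(\theta)=y_e^j$, as claimed.

Summing over the arcs at a node yields
\[b^j_v(\ell_v)\,\ell_v'=\begin{cases}d_j&\text{if }v=t_j,\\
-g_i^j&\text{if }v=s_i,\\0&\text{otherwise.}\end{cases}\]
Since $\ell_{s_i}=T_i$, the second case is (D3). The other two cases, together with
\eqref{eq:balance} and (C2), give (D2) from time $\delta_v$ on. Before that time,
all rates at $v$ are zero.
\end{proof}

\end{document}
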